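\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite,times}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\def\bs{\boldsymbol}
\def\R{\mathbb R}
\def\rd{\,{\rm d}}
\def\ri{{\rm i}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Uniqueness for inverse moving source problems]{A short proof of
uniqueness for inverse moving source problems in electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the uniqueness theorems of Hu, Kian, Li and
Zhao for an electromagnetic source which moves and radiates during a finite
time. We show that the tangential electric field on an open part of a sphere
determines (1) the profile, when the orbit is known; (2) the orbit on the
support of the temporal function, when the profile is known. Both statements
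follow from one elementary lemma on a scalar potential generated by the orbit.
The proof needs no radiation condition, transparent boundary condition or moment
lemma. It also removes the earlier assumptions on the speed and starting point
of the source and on the sign and mean of the temporal function.
\end{abstract}

\maketitle

\section{Introduction}

Consider an electric field $\bs E$ which is generated from rest by a moving
source:
\begin{equation}\label{max}
\begin{cases}
\partial_t^2\bs E+\nabla\times(\nabla\times\bs E)
=\bs J(\bs x-\bs a(t))\,g(t), &\quad \bs x\in\R^3,~t>0,\\
\bs E(\bs x,0)=\partial_t\bs E(\bs x,0)=0, &\quad \bs x\in\R^3.
\end{cases}
\end{equation}
Write $B_\rho=\{\bs x:|\bs x|<\rho\}$ and fix positive numbers $\hat R$, $R_1$
and $T_0$. Our standing assumptions are as follows:
\begin{enumerate}
\item The profile $\bs J:\R^3\to\R^3$ is continuous, has compact support in
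$B_{\hat R}$, and satisfies $\nabla\cdot\bs J=0$ in the sense of distributions;
\item The temporal function $g:\R\to\R$ is integrable and vanishes outside
$(0,T_0)$;
\item The orbit $\bs a:[0,T_0]\to\R^3$ is Lipschitz continuous and
$|\bs a(t)|\le R_1$.
\end{enumerate}
They include the setting of Hu, Kian, Li and Zhao \cite{HKLZ}, where $\bs J$ is
in $H^2$, hence continuous, and $g$, $\bs a$ are of class $C^1$. As in that
paper, let $R>\hat R+R_1$ and $T=T_0+\hat R+R_1+R$. Let $\Gamma$ be a nonempty
open subset of the sphere $\Gamma_R=\partial B_R$, and put $\bs\nu=\bs x/R$.
The data are
\begin{equation}\label{data}
\{\bs E(\bs x,t)\times\bs\nu:\ \bs x\in\Gamma,\ t\in(0,T)\}.
\end{equation}
With $g$ given, there are two inverse problems:
\begin{enumerate}
\item[(i)] IP1. Given $\bs a$, find $\bs J$ from \eqref{data}.
\item[(ii)] IP2. Given $\bs J\ne0$, find $\bs a$ from \eqref{data}.
\end{enumerate}

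Uniqueness for the linear problem IP1 was proved in \cite[Theorem 3.1]{HKLZ}
when $\int g\ne0$. The main result for the nonlinear problem IP2 is
\cite[Theorem 4.2]{HKLZ}. It gives uniqueness among orbits with $\bs a(0)=0$ and
$|a_j'|<1$, $j=1,2,3$, and its proof takes $g$ to be positive while the source
radiates. These proofs extend the Fourier approach of \cite{HLLZ}. They use the
Maxwell Green tensor, the Silver--M\"uller condition, a capacity operator and
polarized plane waves. The orbit is then found from the moments of the
increasing functions $t+a_j(t)$, which is why the speed is restricted. A
separate argument \cite[Theorem 4.5]{HKLZ} treats planar orbits of any speed for
a special class of profiles.

Later papers recover the orbit of a point source from finitely many receivers
\cite{HKZ,AET,LHZ}, or that of an extended scalar source from interior
observations \cite{HLY}. The work closest to ours is by Qiu, Xu and Zhao
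\cite[Theorem 1]{QXZ}. They determine a scalar point source of any speed in an
inhomogeneous medium from data on the whole boundary. Using Tataru's unique
continuation theorem, they show that the difference of two fields vanishes off
the two orbits, hence almost everywhere, and they then test the source against
$1$ and $\bs x$. This does not apply directly to \eqref{max}, since an extended
source sweeps out a set of positive volume.

In this paper, we separate the profile from the orbit. The Laplace transform of
$\bs E$ is a convolution $\bs J*u$, where $u$ is a scalar potential whose
singularities lie on the orbit. The main observation is that $\bs J$ can be
cancelled from this convolution by a Fourier transform on one plane tangent to
$\Gamma_R$. After that, the idea of \cite{QXZ} applies to $u$, and here it needs
only the identity theorem on straight lines. Finally, the integrals of $u$ and
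$\bs xu$ give the Laplace transforms of $g$ and $g\bs a$, so that no nonlinear
equation is left to solve. One lemma thus yields all three theorems quoted
above, under weaker hypotheses. We use only the retarded potential formula,
Green's formula, the analyticity of harmonic functions, and the injectivity of
the Fourier and Laplace transforms.

The transforms themselves are familiar in this subject. The Laplace transform
with a real parameter was applied to acoustic source problems in \cite{HKZ}. The
Fourier transform on a plane gives the classical angular spectrum
representation, and similar exponentials serve as test functions in
\cite[Section 4.2]{HKLZ}, following \cite{HK}. The link between non-radiating
currents and zeros of their Fourier transforms is also classical \cite{DW}.

Section \ref{sec:2} contains the factorization of the field, and Section
\ref{sec:3} the key lemma. The uniqueness theorems for IP1 and IP2 are deduced in
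Sections \ref{sec:4} and \ref{sec:5}.

\section{The direct problem}\label{sec:2}

Taking the divergence in \eqref{max} gives $\partial_t^2(\nabla\cdot\bs E)=0$,
so $\nabla\cdot\bs E=0$ by the initial conditions. Hence
$\nabla\times(\nabla\times\bs E)=-\Delta\bs E$, and $\bs E$ is the retarded
potential
\begin{equation}\label{ret}
\bs E(\bs x,t)=\int_{\R^3}
\frac{\bs F(\bs y,t-|\bs x-\bs y|)}{4\pi|\bs x-\bs y|}\rd\bs y.
\end{equation}
Here $\bs F(\bs y,t)=\bs J(\bs y-\bs a(t))g(t)$ for $0<t<T_0$, and $\bs F=0$
at all other times. For $s>0$ define
\begin{equation}\label{pot}
\Phi_s(\bs x)=\frac{e^{-s|\bs x|}}{4\pi|\bs x|},\qquad
u_s^{g,\bs a}(\bs x)=\int_0^{T_0}e^{-st}g(t)\,\Phi_s(\bs x-\bs a(t))\rd t.
\end{equation}

\begin{lemm}\label{fac}
For $\bs x\in\Gamma_R$ and $s>0$, we have
\[
\int_0^Te^{-st}\bs E(\bs x,t)\rd t=(\bs J*u_s^{g,\bs a})(\bs x).
\]
\end{lemm}

\begin{proof}
If $t\ge T$ and $|\bs y|\le\hat R+R_1$, then $t-|\bs x-\bs y|\ge T_0$. Thus
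$\bs E(\bs x,t)=0$ for $t\ge T$, and the integral may be taken over
$(0,\infty)$. By \eqref{ret} and Fubini's theorem, it equals
\[
\int_0^{T_0}\!\!\int_{\R^3}e^{-st}g(t)\,\Phi_s(\bs x-\bs y)\,
\bs J(\bs y-\bs a(t))\rd\bs y\rd t.
\]
Now replace $\bs y$ by $\bs y+\bs a(t)$.
\end{proof}

\begin{lemm}\label{prop}
Off the curve $\bs a([0,T_0])$, the function $u=u_s^{g,\bs a}$ satisfies
$\Delta u=s^2u$ and is real analytic. It decays exponentially at infinity,
together with all its derivatives. Moreover, $(1+|\bs x|)u\in L^1(\R^3)$ and
\begin{align}
s^2\int_{\R^3}u(\bs x)\rd\bs x&=\int_0^{T_0}e^{-st}g(t)\rd t,\label{m0}\\
s^2\int_{\R^3}\bs x\,u(\bs x)\rd\bs x&=\int_0^{T_0}e^{-st}g(t)\bs a(t)\rd t.
\label{m1}
\end{align}
\end{lemm}

\begin{proof}
Since $\Delta\Phi_s=s^2\Phi_s$ away from the origin, the equation and the decay
follow by differentiating \eqref{pot} under the integral sign. Every smooth
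solution of $\Delta u=s^2u$ is real analytic, because $u(\bs x)\cos(sx_4)$ is
harmonic in four variables. The remaining claims follow from Fubini's theorem,
since $\Phi_s$ is even, $(1+|\bs x|)\Phi_s$ is integrable, and
$\int_{\R^3}\Phi_s=\int_0^\infty re^{-sr}\rd r=s^{-2}$.
\end{proof}

\section{Determination of the scalar potential}\label{sec:3}

The following lemma says that the data determine the potential, whatever the
given nonzero profile may be. We write $\bs x=(\tilde{\bs x},x_3)$ with
$\tilde{\bs x}\in\R^2$.

\begin{lemm}\label{key}
Let $\bs J\ne0$ be a profile, let $g,f$ be temporal functions, and let
$\bs a,\bs b$ be orbits. Put $u_s=u_s^{g,\bs a}-u_s^{f,\bs b}$. If
$(\bs J*u_s)\times\bs\nu=0$ on $\Gamma$ for all $s>0$, then $u_s=0$ almost
everywhere in $\R^3$ for all $s>0$.
\end{lemm}

\begin{proof}
\emph{Step 1: $\bs U:=\bs J*u_s$ vanishes for $|\bs x|\ge R$.}
By Lemma \ref{prop}, in the region $|\bs x|>\hat R+R_1$ the field $\bs U$ solves
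$\Delta\bs U=s^2\bs U$ and decays exponentially with its derivatives. In
particular it is analytic there. Hence $\bs U\times\bs\nu$, which vanishes on
$\Gamma$, vanishes on the whole sphere $\Gamma_R$. Since
$\nabla\cdot\bs U=(\nabla\cdot\bs J)*u_s=0$, we also have
$\nabla\times(\nabla\times\bs U)+s^2\bs U=0$ in this region. Multiplying by
$\bs U$ and integrating by parts gives
\[
\int_{|\bs x|>R}\big(|\nabla\times\bs U|^2+s^2|\bs U|^2\big)\rd\bs x
=\int_{\Gamma_R}(\bs U\times\bs\nu)\cdot(\nabla\times\bs U)\rd\sigma=0.
\]

\emph{Step 2: $u_s$ vanishes for $x_3>R_1$.}
For $\bs\eta\in\R^2$ put $\lambda=(s^2+|\bs\eta|^2)^{1/2}$. In the half-space
$x_3>R_1$ we have $\Delta u_s=s^2u_s$. So the Fourier transform $v$ of $u_s$ in
$\tilde{\bs x}$ solves $\partial_{x_3}^2v=\lambda^2v$ and tends to zero as
$x_3\to\infty$. Therefore
\begin{equation}\label{ang}
\int_{\R^2}u_s(\tilde{\bs x},x_3)\,e^{-\ri\bs\eta\cdot\tilde{\bs x}}
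\rd\tilde{\bs x}=c(\bs\eta,s)\,e^{-\lambda x_3},\qquad x_3>R_1.
\end{equation}
The coefficient $c$ is continuous on $\R^2\times(0,\infty)$, by dominated
convergence in \eqref{ang} at $x_3=R$.

By Step 1, $\bs J*u_s$ vanishes on the plane $x_3=R$. Take its Fourier transform
on this plane. Since $R-y_3>R_1$ for $\bs y\in\supp\bs J$, Fubini's theorem and
\eqref{ang} give
\begin{equation}\label{prod}
0=c(\bs\eta,s)\,e^{-\lambda R}\int_{\R^3}\bs J(\bs y)\,
e^{-\ri\bs\eta\cdot\tilde{\bs y}+\lambda y_3}\rd\bs y.
\end{equation}
The last integral is an entire function of $(\bs\eta,\lambda)\in\mathbb C^3$. It
is not identically zero, because for real $\bs\eta$ and imaginary $\lambda$ it
is the Fourier transform of $\bs J$. Hence it cannot vanish on a nonempty open
subset of $\R^3$. The map $(\bs\eta,s)\mapsto(\bs\eta,\lambda)$ is a
homeomorphism of $\R^2\times(0,\infty)$ onto the open cone $\lambda>|\bs\eta|$,
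so \eqref{prod} forces the open set $\{c\ne0\}$ to be empty. The claim now
follows from \eqref{ang}.

\emph{Step 3: $u_s$ vanishes almost everywhere.}
Let $K\subset\R^2$ be the projection of the two orbits onto the
$\tilde{\bs x}$-plane. It has area zero, since for every $n$ a Lipschitz curve
is covered by $n$ discs of radius $O(1/n)$. If $\tilde{\bs x}\notin K$, the
vertical line over $\tilde{\bs x}$ misses both orbits. The function
$x_3\mapsto u_s(\tilde{\bs x},x_3)$ is then analytic on $\R$ and vanishes for
$x_3>R_1$, so it vanishes identically.
\end{proof}

\section{Determination of the profile function}\label{sec:4}

We first apply the lemma to IP1. The result contains \cite[Theorem 3.1]{HKLZ},
with the condition $\int g\ne0$ weakened to $g\ne0$.

\begin{theo}\label{profile}
Let $\bs a$ and $g$ be given, with $g\ne0$ in $L^1(0,T_0)$. Then two profiles
which produce the same data \eqref{data} are equal.
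\end{theo}

\begin{proof}
Let $\bs J$ be the difference of the two profiles. By Lemma \ref{fac},
$(\bs J*u_s^{g,\bs a})\times\bs\nu=0$ on $\Gamma$ for all $s>0$. If $\bs J\ne0$,
then Lemma \ref{key} with $f=0$ gives $u_s^{g,\bs a}=0$ almost everywhere. By
\eqref{m0} the Laplace transform of $g$ vanishes, which contradicts $g\ne0$.
\end{proof}

\section{Determination of the orbit function}\label{sec:5}

We now turn to IP2 and prove the main theorem.

\begin{theo}\label{orbit}
Let $\bs J\ne0$ and $g$ be given. Two orbits $\bs a$ and $\bs b$ produce the
same data \eqref{data} if and only if $\bs a=\bs b$ on $\supp g$. In particular,
if $\supp g=[0,T_0]$, then the data determine $\bs a(t)$ for all $t\in[0,T_0]$.
\end{theo}

Here $\supp g$ is the essential support, which is the usual one when $g$ is
continuous.

\begin{proof}
Suppose that the data agree. Lemma \ref{fac} and Lemma \ref{key} with $f=g$ give
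$u_s^{g,\bs a}=u_s^{g,\bs b}$ almost everywhere. By \eqref{m1},
\[
\int_0^{T_0}e^{-st}g(t)\big(\bs a(t)-\bs b(t)\big)\rd t=0
\qquad\text{for all }s>0.
\]
Hence $g(\bs a-\bs b)=0$ almost everywhere, and $\bs a=\bs b$ on $\supp g$ by
the continuity of the orbits. Conversely, if $\bs a=\bs b$ on $\supp g$, then
the two source terms in \eqref{max} coincide.
\end{proof}

\begin{rema}
Theorem \ref{orbit} contains \cite[Theorem 4.2]{HKLZ}, without the assumptions
$\bs a(0)=0$ and $|a_j'|<1$ and without a sign condition on $g$. The conditions
$\bs J\ne0$ and $\supp g=[0,T_0]$ are implicit in that theorem; see its proof and
\cite[Remark 4.3]{HKLZ}. Neither can be dropped if the whole orbit is to be
recovered. Furthermore, $g$ need not be known: if $(g,\bs a)$ and $(f,\bs b)$
produce the same data, then Lemma \ref{key} and \eqref{m0} give $g=f$.
\end{rema}

\begin{rema}
In \cite[Theorem 4.5]{HKLZ} the orbit lies in the plane $x_3=0$, and the profile
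has the form
\[
\big(J_1(\tilde{\bs x}),J_2(\tilde{\bs x}),0\big)\,h(x_3),\qquad
\partial_1J_1+\partial_2J_2=0,\quad h\ne0,
\]
where $J_1$ or $J_2$ has a strict global maximum at the origin. Such a profile is
nonzero and divergence free. That theorem, with $\supp g=[0,T_0]$ again
understood, is therefore also a case of Theorem \ref{orbit}.
\end{rema}

\begin{rema}
The remaining theorem of that paper, \cite[Theorem 5.1]{HKLZ}, concerns a
different problem, with a Dirac temporal function and four receivers, and we do
not reprove it. It requires the components of $\bs J$ to have no zeros in a shell
$\hat R-\delta<|\bs x|<\hat R$, and no profile satisfying assumption (1) has this
property. Indeed, $J_3$ would have constant sign in the shell, so the flux of
$\bs J$ through a plane $x_3=r$ with $\hat R-\delta<r<\hat R$ would be nonzero.
This is impossible for a compactly supported divergence-free field.
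\end{rema}

\end{document}
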